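\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\on}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\BO}{B^\alpha_{\varPhi_{2/n},\infty}}

\begin{document}
\title{Sharp conditions for Besov-Orlicz path regularity in a Wiener chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Processes in the $n$th Wiener chaos that are $\alpha$-H\"older continuous in mean square are considered. \v{C}oupek and Ondrej\'at showed that their paths lie in $\BO(0,T)$, $\varPhi_{2/n}(x)=\ee^{x^{2/n}}-1$, if the averaged contractions of the increments are summable over the dyadic scales $2^{-j}$. We prove that it suffices for the $r$th contraction to decay like $\exp(-\varepsilon(\log j)^{1/r})$, and that this threshold is optimal for every $n$ and $r$. Almost sure limits of the norms of the increments are also found. As an application, a question on generalized Hermite processes is answered. They have this regularity under an optimal iterated-logarithmic condition on the kernel, but in general their paths need not even lie in $B^\alpha_{1,\infty}$.
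\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Ciesielski \cite{Cie}, almost every Brownian path lies in the Besov-Orlicz space $B^{1/2}_{\varPhi_2,\infty}(0,T)$. Versions for vector-valued Brownian motions, for Gaussian processes such as the fractional Brownian motion, and for stochastic convolutions were given in \cite{HV}, \cite{Ver}, and \cite{OV}, respectively. More recently, further Gaussian examples were treated in \cite{BBO}, and Mies \cite{Mies} identified the exact constant in the Orlicz modulus of Brownian motion. Differential equations driven by Besov-Orlicz paths are studied in \cite{CHS}.

For a process $G(t)=W_n(A_t)$ in a Wiener chaos of arbitrary order $n$, the best criterion known to us is that of \v{C}oupek and Ondrej\'at \cite[Theorem 3.3]{CO}. (Numbers in \cite{CO} refer to the arXiv version of November 2021.) Suppose that $\|A_{x+s}-A_x\|\le\kappa s^\alpha$, and let $F_r(s)\in[0,1]$ be the mean square of the $r$th contraction of two normalized increments of length $s$. Their hypothesis requires, at least, that
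\begin{equation}\label{old}
\sum_jF_r(2^{-j})<\infty,\qquad r=1,\dots,n,
\end{equation}
and their conclusion is that the paths of $G$ lie in $\BO(0,T)$. The aim of this article is to determine how much decay is really needed.

\subsection{Main results}
Theorem \ref{main} shows that \eqref{old} can be replaced by
\begin{equation}\label{new}
\sum_j\exp\Big(-\lambda\log^r\frac{\ee}{F_r(2^{-j})}\Big)<\infty\quad\text{for some }\lambda>0,\qquad r=1,\dots,n.
\end{equation}
Thus $F_1(2^{-j})$ may decay like any negative power of $j$, and the higher contractions may decay more slowly than every power. Theorem \ref{sharp} shows that none of the $n$ conditions in \eqref{new} can be relaxed, even if the other contractions decay geometrically.

In Theorem \ref{asymp}, the two-sided increment estimates of \cite[Theorem 3.8]{CO}, proved there under polynomial decay in $s$, are obtained under \eqref{new} and refined to limits. In particular, the scalar case of the exact Orlicz modulus in \cite{Mies} is extended to all fractional Brownian motions and Hermite processes.

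Finally, \cite[Remark 4.4]{CO} leaves open the case of the generalized Hermite processes of Bai and Taqqu \cite{BT} without product structure. We show that the regularity can fail for them, find the optimal tail condition on the kernel under which it holds (Theorem \ref{ma}), and verify this condition for the whole class (L) of \cite{BT}.

\subsection{Proof method and the role of the order of a contraction}
The argument in \cite{CO} bounds the variance of $\|G(\cdot+s)-G(\cdot)\|_{L^p}^p$. We keep the diagram formula used there, but apply it to moments of an arbitrarily high order $q$. These are sums over multigraphs. By an edge colouring and Finner's inequality \cite{Fin}, we extract a small factor from \emph{every} bundle of parallel edges that joins two different integration variables. Choosing the endpoint of a bundle of $r$ edges costs a single factor $q$, which is set against the factor $p^r$ allowed by the Orlicz norm. This is the origin of the exponent $r$ in \eqref{new}.

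A similar count of blocks appears in Lata{\l}a's estimates for scalar chaoses \cite{Lat}. For $n=1$, the resulting tail bound also follows from Gaussian concentration, which is the tool used in \cite{HV}.

\subsection{Organisation of the article}
Section \ref{s2} fixes the norms and lists the inequalities that we quote. The general theorems are stated in Section \ref{s3}, and self-similar processes are discussed in Section \ref{s4}. The moment estimates are derived in Section \ref{s5}, and the theorems are proved in Section \ref{s6}.

\section{Preliminaries: Function spaces and classical inequalities}\label{s2}

Fix $T>0$, $n\in\mathbb N$, $\alpha\in(0,1)$, and $\delta_0\in(0,T]$, and put $\delta_j=2^{-j}\delta_0$ for $j\ge1$. Let $\mu$ be the normalized Lebesgue measure on $(0,T)$. We write $\|\cdot\|_p$ for the norm of $L^p(\mu)$ or $L^p(\mu\otimes\mu)$. The increment $\Delta_sf(x)=f(x+s)-f(x)$ is defined on $(0,T-s)$ and extended by zero. The letters $c,C$ denote positive constants that may change from line to line.

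Let $\varPhi=\varPhi_{2/n}$ be a Young function equal to $\ee^{x^{2/n}}-1$ for large $x$. The Luxemburg norm
\[
\|f\|_\varPhi=\inf\Big\{\lambda>0:\int\varPhi(|f|/\lambda)\dd\mu\le1\Big\}\quad\text{is equivalent to}\quad\on f=\sup_{p\ge1}p^{-n/2}\|f\|_p .
\]
The space $\BO(0,T)$ is normed by $\|f\|_\varPhi+\sup_{0<s<T}s^{-\alpha}\|\Delta_sf\|_\varPhi$, and an equivalent norm is
\begin{equation}\label{norm}
\on f+\sup_{j\ge1}\delta_j^{-\alpha}\on{\Delta_{\delta_j}f};
\end{equation}
see \cite[Proposition 2.3]{OV} and \cite[Section 2]{CO}. About the Besov spaces $B^\alpha_{p,q}(0,T)$ we need only that $s^{-\alpha}\|\Delta_sf\|_1$ is bounded for each of their elements, and tends to zero as $s\to0$ if $q<\infty$. A random variable $\xi\ge0$ is in $L^\varPhi(\Omega)$ if $\PP(\xi>Ct^{n/2})\le C\ee^{-ct}$ for large $t$. We also note the elementary bound
\begin{equation}\label{elem}
\sup_{p\ge1}p^{-b}t^{d/p}\le C_{b,d}\log^{-b}(\ee/t),\qquad t\in[0,1],\quad b,d>0.
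\end{equation}

Let $W$ be an isonormal process over a real separable Hilbert space $H$, let $W_k$ be the multiple integral of order $k$, and let $D$ be the Malliavin derivative. Tensors carry the Hilbert--Schmidt norm, and $\otimes_r$ denotes the contraction of $r$ indices. For a unit vector $h$, we have $W_k(h^{\otimes k})=\mathrm{He}_k(W(h))$, where $\mathrm{He}_k$ is the monic Hermite polynomial. The following results will be used.

\begin{itemize}
\item[(P1)] \emph{Hypercontractivity} \cite[Theorem 5.10]{Jan}. If $Y$ is in the sum of the chaoses of order at most $d$, then $\|Y\|_{L^q(\Omega)}\le q^{d/2}\|Y\|_{L^2(\Omega)}$ for $q\ge2$, and $\|Y\|_{L^2(\Omega)}\le C_d\E|Y|$.
\item[(P2)] \emph{The Maurey--Pisier inequality} \cite[Theorem 2.2]{Pis}. For $q\ge2$ and $Y\in\mathbb D^{1,q}$, we have $\|Y-\E Y\|_{L^q(\Omega)}\le C\sqrt q\,\|DY\|_{L^q(\Omega;H)}$.
\item[(P3)] \emph{The Carbery--Wright inequality} \cite[Theorem 8]{CW}. If $Y\neq0$ is a Gaussian polynomial of degree at most $n$ with values in a Banach space, or an $L^1$-limit of such polynomials, then $\PP(\|Y\|\le\varepsilon\E\|Y\|)\le C_n\varepsilon^{1/n}$ for $\varepsilon>0$.
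\item[(P4)] \emph{Finner's inequality} \cite{Fin}. Let $f_1,\dots,f_k\ge0$ be functions on a product of probability spaces. If each coordinate is an argument of at most $d$ of them, then $\int\prod_if_i\le\prod_i\|f_i\|_{L^d}$.
\end{itemize}

\section{Main results: Path regularity}\label{s3}

Let $G(t)=W_n(A_t)$, $t\in[0,T]$, be jointly measurable, where $t\mapsto A_t$ is a bounded measurable map into the symmetric tensors of order $n$. Write $A_{x,s}=A_{x+s}-A_x$. We keep the first two conditions of \cite{CO}:
\begin{itemize}
\item[(G1)] there is $\kappa\ge1$ such that $\|A_{x,s}\|\le\kappa s^\alpha$ whenever $0\le x<x+s\le T$;
\item[(G2)] $\liminf_{s\to0}\inf_{0\le x\le T-s}s^{-\alpha}\|A_{x,s}\|>0$.
\end{itemize}
Under (G1), put $a_s(x)=\kappa^{-1}s^{-\alpha}A_{x,s}$ for $x<T-s$, and $a_s(x)=0$ otherwise. Define
\begin{gather*}
\eta_{r,s}(x,y)=\|a_s(x)\otimes_ra_s(y)\|,\qquad F_r(s)=\|\eta_{r,s}\|_2^2,\\
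\sigma(s)=\max_{1\le r\le n}\ \sup_{p\ge1}\ p^{-r}\big\|\eta_{r,s}^{1/(2n)}\big\|_p .
\end{gather*}
All three quantities take values in $[0,1]$.

\begin{assumption}
For some $\lambda>0$, one of the following holds (with $\ee^{-\infty}=0$):
\begin{itemize}
\item[(D1)] $\sum_j\exp(-\lambda/\sigma(\delta_j))<\infty$;
\item[(D2)] $\sum_j\exp\big(-\lambda\log^r(\ee/F_r(\delta_j))\big)<\infty$ for $r=1,\dots,n$.
\end{itemize}
\end{assumption}

Condition (D2) implies (D1). Indeed, $\|\eta_{r,s}^{1/(2n)}\|_p\le\|\eta_{r,s}^{1/(2n)}\|_{4np}\le F_r(s)^{1/(4np)}$, so \eqref{elem} gives
\begin{equation}\label{sigmaF}
\sigma(s)\le C\max_r\log^{-r}(\ee/F_r(s)).
\end{equation}

\begin{theorem}\label{main}
If $G$ satisfies (G1) and either (D1) or (D2), then
\[
\|G\|_{\BO(0,T)}\in L^{\varPhi_{2/n}}(\Omega).
\]
If $G$ satisfies (G2), with no further assumption, then almost surely its paths lie in none of the spaces $B^\alpha_{p,q}(0,T)$ with $p\in[1,\infty]$ and $q\in[1,\infty)$.
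\end{theorem}

\begin{remark}
Both assertions of \cite[Theorem 3.3]{CO} assume (G1) and the condition
\[
\text{(G3)}\qquad\sum_j\Big(\|\eta_{1,2^{-j}}\|_2^2+\sum_{r=2}^n\|\eta_{r,2^{-j}}\|_1\Big)<\infty .
\]
This implies \eqref{old}, and hence (D2) with $\lambda=1$ and $\delta_0$ a power of two. On the other hand, (D2) holds as soon as $F_r(\delta_j)\le C\exp(-\varepsilon(\log j)^{1/r})$ for some $\varepsilon>0$ and all $r$. Condition (D1) asks for still less. By \eqref{elem}, it suffices that $\eta_{r,\delta_j}\le C(\log j)^{-2n}$ outside a set of measure $C\exp(-\varepsilon(\log j)^{1/r})$.
\end{remark}

Condition (D2) is not necessary for each individual process, as is seen from $G(t)=f(t)G_0$ with $f\in C^\alpha([0,T])$. However, no weaker monotone bounds on the $F_r$ are sufficient.

\begin{theorem}\label{sharp}
Let $T=\delta_0=1$ and $r\in\{1,\dots,n\}$. Let $(f_j)$ be a non-increasing sequence in $(0,1]$ such that
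\[
\sum_j\exp\big(-\lambda\log^r(\ee/f_j)\big)=\infty\qquad\text{for every }\lambda>0.
\]
Then there is a process $G$ in the $n$th chaos that satisfies (G1) and
\[
F_r(\delta_j)\le C(f_j+2^{-cj}),\qquad F_\rho(\delta_j)\le C2^{-cj}\quad(\rho\ne r),
\]
and whose paths almost surely do not lie in $\BO(0,1)$.
\end{theorem}

The last result of this section concerns all small increments, although its hypotheses involve the dyadic scales only.

\begin{theorem}\label{asymp}
Let $G$ satisfy (G1) and (D1).
\begin{itemize}
\item[(i)] For each $p\in[1,\infty)$, we have $s^{-\alpha p}(\|\Delta_sG\|_p^p-\E\|\Delta_sG\|_p^p)\to0$ almost surely as $s\to0$.
\item[(ii)] If (G2) holds, then almost surely $s^{-\alpha}\|\Delta_sG\|_\varPhi$ and $s^{-\alpha}\|\Delta_sG\|_p$, $p\in[1,\infty)$, stay bounded away from $0$ and $\infty$ as $s\to0$.
\item[(iii)] Suppose that all the variables $s^{-\alpha}\Delta_sG(x)$, $x<T-s$, have the law of some $Z\ne0$, and that each $F_r(\delta_j)$ decays faster than every power of $j$. Then
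\[
\lim_{s\to0}s^{-\alpha}\|\Delta_sG\|_\varPhi=\|Z\|_{L^\varPhi(\Omega)}\qquad\text{almost surely}.
\]
\end{itemize}
\end{theorem}

For Gaussian processes, limits like (i) go back to Wschebor \cite{Ws} and to Marcus and Rosen \cite{MR}. For Brownian motion, the constant in (iii) is the value $\sqrt{8/3}$ found in \cite{Mies}.

\section{Example: Self-similar moving averages and generalized Hermite processes}\label{s4}

\subsection{A sharp criterion}
Let $H=L^2(\R)$, $T=\delta_0=1$, and $\one=(1,\dots,1)\in\R^n$. We call $G$ a \emph{self-similar moving average} if $A_0=0$, $A_1\ne0$, and
\begin{equation}\label{madef}
A_{x,s}(z)=s^{\alpha-n/2}A_1\big((z-x\one)/s\big),\qquad z\in\R^n .
\end{equation}
After multiplying $G$ by a constant, we may assume that $\|A_1\|=\kappa=1$. Conditions (G1) and (G2) hold, and $s^{-\alpha}\Delta_sG(x)$ has the law of $G(1)$. The tail of the kernel is
\[
\theta(R)=\big\|A_1\one_{\{|z|_\infty>R\}}\big\|_{L^2(\R^n)} .
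\]

The main examples come from \cite{BT}. Let $\alpha_0\in(1/2,1)$. A \emph{generalized Hermite kernel} is a non-zero function $g$ on $(0,\infty)^n$, extended by zero, that is homogeneous of degree $\alpha_0-1-n/2$ and satisfies $\int|g(z)g(\one+z)|\dd z<\infty$. Let $\alpha=\alpha_0+\beta\in(0,1)$, and let $A_t$ be the symmetrization of
\begin{equation}\label{gh}
\int_\R k_t(u)g(u\one-z)\dd u,\qquad
k_t(u)=\begin{cases}\one_{(0,t]}(u),&\beta=0,\\ \beta^{-1}[(t-u)_+^\beta-(-u)_+^\beta],&\beta\ne0.\end{cases}
\end{equation}
We assume that $A_1\neq0$. A change of variables gives \eqref{madef}. The process $G$ is called a \emph{generalized Hermite process} if $\beta=0$, and a \emph{fractionally filtered} one otherwise.

\begin{theorem}\label{ma}
\begin{itemize}
\item[(i)] If $G$ is a self-similar moving average with
\[
\theta(R)=O\big((\log\log R)^{-(n-1)/2}\big),\qquad R\to\infty,
\]
then $\|G\|_{\BO(0,1)}\in L^{\varPhi_{2/n}}(\Omega)$.
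\item[(ii)] Let $n\ge2$ and $\alpha\in(1/2,1)$, and let $\chi\ge1$ be a function with $\chi(R)\to\infty$. There is a generalized Hermite process of order $n$ and index $\alpha$ with
\[
\theta(R)=O\big(\chi(R)(\log\log R)^{-(n-1)/2}\big)
\]
whose paths almost surely do not lie in $B^\alpha_{1,\infty}(0,1)$.
\end{itemize}
\end{theorem}

\subsection{Application to kernels of class (L)}
The kernels of class (L) in \cite{BT} are those that are continuous almost everywhere and satisfy
\begin{itemize}
\item[(L)] $|g|$ is dominated by a finite linear combination of products $\prod_{l=1}^nz_l^{\gamma_l}$ with $\gamma_l\in(-1,-\frac12)$ and $\sum_l\gamma_l=\alpha_0-1-\frac n2$.
\end{itemize}
This covers fractional Brownian motions, Hermite processes, and all kernels that are bounded on the unit sphere.

\begin{corollary}
Let $G$ be given by \eqref{gh}, where $g$ satisfies (L). Then all the conclusions of Theorems \ref{main} and \ref{asymp} hold, with $Z=G(1)$.
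\end{corollary}

\begin{proof}
Let $g^*$ be a product as in (L), and let $f\ge0$. Integration in $z$ and the Hardy--Littlewood--Sobolev inequality give
\begin{equation}\label{hls}
\Big\|\int f(u)g^*(u\one-\cdot)\dd u\Big\|^2=C\iint f(u)f(v)|u-v|^{2\alpha_0-2}\dd u\dd v\le C\|f\|_{L^{1/\alpha_0}(\R)}^2 .
\end{equation}
The function $k_1$ has singularities of order at most $|\cdot|^\beta$ at $0$ and $1$, and it is $O(|u|^{\beta-1})$ at infinity. As $0<\alpha_0+\beta<1$, we have $|u|^\varepsilon k_1\in L^{1/\alpha_0}$ and $k_1\in L^{1/(\alpha_0+\varepsilon)}$ for small $\varepsilon>0$.

Where the integrand of \eqref{gh} is non-zero, $|z|_\infty^\varepsilon\le|u|^\varepsilon+\sum_l(u-z_l)^\varepsilon$. Apply \eqref{hls} to each resulting term, with $\alpha_0+\varepsilon$ in place of $\alpha_0$ for the last $n$ terms. This gives $|z|_\infty^\varepsilon A_1\in L^2(\R^n)$, so $\theta(R)\le CR^{-\varepsilon}$.

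Now truncate $A_1$ to $\{|z|_\infty\le|x-y|/(2s)\}$. The corresponding parts of $a_s(x)$ and $a_s(y)$ have zero contractions. Hence $\eta_{r,s}(x,y)\le2\theta(|x-y|/(2s))$, and therefore $F_r(s)\le Cs^c$.
\end{proof}

\section{Tensor calculus: Diagrams and moment estimates}\label{s5}

In this section, $a$ is any measurable map from $(0,T)$ to the symmetric tensors of order $n$ with $\|a(x)\|\le1$, and $X(x)=W_n(a(x))$. The quantities $\eta_r$ and $\sigma$ are defined from $a$ as in Section \ref{s3}. Constants depend on $n$ only.

\subsection{Diagrams}
Let $\mathcal M_q$ be the set of multigraphs on $\{1,\dots,q\}$ that have no loops and in which every vertex has degree $n$. Write $m_{uv}$ for the number of edges between $u$ and $v$, and call $\{u,v\}$ a \emph{bundle} if $m_{uv}\ge1$. Given symmetric tensors $b_1,\dots,b_q$ of order $n$, let $\operatorname{val}_M(b)$ be the number obtained by contracting them along the edges of $M$. The diagram formula (\cite[Theorem 7.33]{Jan}, \cite[Theorem 5.9]{CO}) reads
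\begin{equation}\label{diagram}
\E\prod_{v=1}^qW_n(b_v)=\sum_{M\in\mathcal M_q}\frac{(n!)^q}{\prod_{u<v}m_{uv}!}\operatorname{val}_M(b).
\end{equation}
We also use \cite[Lemma 5.4]{CO}: if tensors of arbitrary orders are contracted, and no two indices of the same tensor are paired, then the norm of the result is at most the product of their norms.

\begin{lemma}\label{colour}
If $\|b_v\|\le1$ for all $v$, then for every set $\mathcal E$ of bundles of $M$,
\[
|\operatorname{val}_M(b)|\le\prod_{\{u,v\}\in\mathcal E}\|b_u\otimes_{m_{uv}}b_v\|^{1/(2n)} .
\]
\end{lemma}

\begin{proof}
Suppose first that the bundles in $\mathcal E$ are pairwise disjoint. For each of them, merge $u$ and $v$ into one vertex carrying $b_u\otimes_{m_{uv}}b_v$. All edges between $u$ and $v$ have been used, so no loop arises. The quoted lemma then gives the estimate with the exponent $1$ in place of $1/(2n)$.

In general, a bundle meets at most $2n-2$ other bundles. Greedy colouring therefore splits $\mathcal E$ into $2n$ possibly empty families of pairwise disjoint bundles. Take the geometric mean of the $2n$ corresponding estimates.
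\end{proof}

\subsection{The main estimate}

\begin{proposition}\label{key}
If $p$ is an even integer and $q$ is a multiple of $p$, then
\[
\big(\E\|X\|_p^q\big)^{1/q}\le Cp^{n/2}(1+q\sigma)^{n/2}.
\]
\end{proposition}

\begin{proof}
Split $\{1,\dots,q\}$ into $q/p$ groups of size $p$, and let $i(v)$ be the group of $v$. Then
\[
\E\|X\|_p^q=\int\E\prod_{v=1}^qX(x_{i(v)})\dd\mu(x_1)\cdots\dd\mu(x_{q/p}).
\]
Insert \eqref{diagram}, and apply Lemma \ref{colour} to the set $\mathcal E$ of bundles that join different groups. The absolute value of the diagram $M$ is at most
\[
\prod_{\{u,v\}\in\mathcal E}\eta_{m_{uv}}(x_{i(u)},x_{i(v)})^{1/(2n)}.
\]
Each variable occurs in at most $np$ factors, and $\|\eta_r^{1/(2n)}\|_{np}\le(np)^r\sigma$. By (P4),
\begin{equation}\label{weights}
\E\|X\|_p^q\le(n!)^q\sum_{M\in\mathcal M_q}\ \prod_{\text{bundles }\{u,v\}}w_{uv}(m_{uv}),\qquad
w_{uv}(r)=\begin{cases}1,&i(u)=i(v),\\(np)^r\sigma,&i(u)\ne i(v).\end{cases}
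\end{equation}
Put $B=np(1+q\sigma)$. For every vertex $u$ and every $r\in\{1,\dots,n\}$,
\begin{equation}\label{row}
\sum_{v\ne u}w_{uv}(r)\le p+q(np)^r\sigma\le B^r .
\end{equation}

List the bundles of $M$ as $(u_1,v_1),\dots,(u_k,v_k)$, with $u_l<v_l$, in lexicographic order. Let $r_l=m_{u_lv_l}$, so that $r_1+\dots+r_k=nq/2$. The vertex $u_l$ is the smallest vertex whose degree is still less than $n$ after the first $l-1$ bundles have been drawn. It is therefore determined by $r_1,v_1,\dots,r_{l-1},v_{l-1}$, and $M$ is determined by the sequences $(r_l)$ and $(v_l)$.

Fix $(r_l)$ and sum over $v_k,v_{k-1},\dots,v_1$, in this order. By \eqref{row}, the result is at most $\prod_lB^{r_l}=B^{nq/2}$. There are at most $2^{nq/2}$ sequences $(r_l)$, of any length, with sum $nq/2$. Hence the right-hand side of \eqref{weights} is at most $(n!)^q(2B)^{nq/2}$.
\end{proof}

\subsection{Estimates of the Orlicz norm}

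\begin{lemma}\label{sup}
Let $q=2^l$ with $l\ge1$. If $(\E\|X\|_p^q)^{1/q}\le Kp^{n/2}$ for $p=2,4,8,\dots,q$, then $(\E\on X^q)^{1/q}\le C(K+1)$.
\end{lemma}

\begin{proof}
Put $U_k=(n!)^{-1/2}2^{-kn/2}\|X\|_{2^k}$, so that $\on X\le C\sup_{k\ge1}U_k$. The hypothesis gives $\E\max_{k\le l}U_k^q\le lK^q\le(2K)^q$. By (P1), $\E U_k^{2^k}\le1$ for all $k$. Consequently,
\[
\E\sup_{k>l}U_k^q\le2^q+\sum_{k>l}\E\big[U_k^q\one_{\{U_k>2\}}\big]\le2^q+\sum_{k>l}2^{q-2^k}\le2^q+1.\qedhere
\]
\end{proof}

\begin{corollary}\label{tail}
For $t\ge1$, we have $\PP(\on X>Ct^{n/2})\le\ee^{-t/\sigma}$.
\end{corollary}

\begin{proof}
Proposition \ref{key} remains true if $\sigma$ is increased, so we may assume that $\sigma\in(0,1]$. Choose a power of two $q\ge2$ in $[t/\sigma,2t/\sigma]$. Proposition \ref{key} and Lemma \ref{sup} give $(\E\on X^q)^{1/q}\le Ct^{n/2}$. Now use Markov's inequality.
\end{proof}

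The next lemma is needed only for Theorem \ref{ma}(i). Its proof is the familiar iteration of Gaussian concentration; compare \cite{AG,AW}. Let
\[
w(a)=\sup\Big\{\int\langle a(x),h\rangle^2\dd\mu(x):h\in H^{\otimes n},\ \|h\|\le1\Big\}.
\]
This is the norm of the integral operator with kernel $\langle a(x),a(y)\rangle$, so $w(a)\le\|\eta_n\|_2$.

\begin{lemma}\label{small}
If $\|a(x)\|\le\vartheta\le1$ for all $x$, and $q\ge2$ is a power of two, then
\[
\big(\E\on X^q\big)^{1/q}\le C\Big(1+\vartheta q^{(n-1)/2}+q^{n/2}\log^{-n/2}(\ee/w(a))\Big).
\]
\end{lemma}

\begin{proof}
Fix $p\in[2,q]$. To bound $\E\|X\|_p^q$, we may assume that $\dim H<\infty$. Indeed, orthogonal projections increase neither $\vartheta$ nor $w(a)$, and the projected fields converge in $L^q(\Omega;L^p(\mu))$ by (P1). Set
\[
Y_k=\sup_{\|h_1\|,\dots,\|h_k\|\le1}\big\|\langle D^kX(\cdot),h_1\otimes\dots\otimes h_k\rangle\big\|_p,\qquad k=0,\dots,n.
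\]
These are locally Lipschitz functions of a Gaussian vector, of polynomial growth, and $\|DY_k\|\le Y_{k+1}$ for $k<n$. By (P2),
\[
\|Y_k\|_{L^q(\Omega)}\le\E Y_k+C\sqrt q\,\|Y_{k+1}\|_{L^q(\Omega)} .
\]
Bounding the inner product by $\|D^kX(x)\|$ and using (P1), we get $\E Y_k\le C\vartheta p^{n/2}$. The variable $Y_n$ is deterministic, and $Y_n\le n!\,w(a)^{1/p}$. Therefore,
\[
\big(\E\|X\|_p^q\big)^{1/q}\le C\big(\vartheta q^{(n-1)/2}p^{n/2}+q^{n/2}w(a)^{1/p}\big).
\]
The claim follows from \eqref{elem} and Lemma \ref{sup}.
\end{proof}

\section{Proofs}\label{s6}

Under (G1), we write $X_s(x)=W_n(a_s(x))=\kappa^{-1}s^{-\alpha}\Delta_sG(x)$.

\subsection{Proof of Theorem \ref{main}}
By \eqref{sigmaF}, we may assume (D1). Since $\sigma(\delta_j)\le1$, Corollary \ref{tail} gives, for $t\ge\max\{1,2\lambda\}$,
\[
\PP\Big(\sup_j\on{X_{\delta_j}}>Ct^{n/2}\Big)\le\sum_j\ee^{-t/\sigma(\delta_j)}\le\ee^{-t/2}\sum_j\ee^{-\lambda/\sigma(\delta_j)} .
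\]
The same corollary, applied to a constant multiple of $x\mapsto A_x$, shows that $\on G\in L^\varPhi(\Omega)$. The first assertion follows from \eqref{norm}.

Now assume only (G2), and let $Y_j=\delta_j^{-\alpha}\|\Delta_{\delta_j}G\|_1$. By (P1), $\liminf_j\E Y_j>0$. By (P3) in the space $L^1(\mu)$, we have $\PP(Y_j\le\varepsilon)\le C\varepsilon^{1/n}$ for large $j$. Fatou's lemma yields $\PP(Y_j\to0)\le C\varepsilon^{1/n}$ for every $\varepsilon>0$. So $\PP(Y_j\to0)=0$, which proves the second assertion. \qed

\subsection{Proof of Theorem \ref{sharp}}
\emph{Construction.} For $i\ge1$, put
\[
\varepsilon_i=\max\{f_{4i},2^{-i}\},\qquad p_i=\log(\ee/\varepsilon_i),\qquad K_i=\lceil4^i\varepsilon_i\rceil .
\]
As $(f_j)$ is monotone, $\sum_i\exp(-\lambda p_i^r)=\infty$ for every $\lambda>0$. Let $\{e_{i,k},e'_{i,l}\}$ be an orthonormal family in $H=\ell^2$, and define
\[
u_i=N_i^{-1/2}\sum_{l=1}^{N_i}(e'_{i,l})^{\otimes r},\qquad\xi_i=W_r(u_i),\qquad\zeta_{i,k}=\mathrm{He}_{n-r}(W(e_{i,k})).
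\]
By the central limit theorem, we can take $N_i\ge4^i$ so large that, with $c$ independent of $i$,
\begin{equation}\label{clt}
\PP(|\xi_i|\ge t)\ge c\,\ee^{-t^2},\qquad0\le t\le ip_i^{r/2}.
\end{equation}
Let $b_{i,k}$ be the symmetrization of $u_i\otimes e_{i,k}^{\otimes(n-r)}$. Then $W_n(b_{i,k})=\xi_i\zeta_{i,k}$.

Let $\psi$ be the piecewise linear function that vanishes outside $[0,1]$ and takes the values $0,1,-2,1,0$ at the nodes $0,\frac14,\frac12,\frac34,1$. It is orthogonal to all affine functions, so the functions $\psi_{i,k}(t)=\psi(4^it-k)$ are pairwise orthogonal. Define
\[
A_t=\sum_{i\ge1}4^{-i\alpha}\sum_{0\le k<K_i}\psi_{i,k}(t)\,b_{i,k}.
\]

\emph{The contractions.} Let $b_i(t)=b_{i,k}$ if $t\in I_{i,k}=[k4^{-i},(k+1)4^{-i})$ with $k<K_i$, and let $b_i(t)=0$ otherwise. The $i$th level contributes to $s^{-\alpha}A_{x,s}$ a linear combination of $b_i(x)$ and $b_i(x+s)$. Its coefficients are bounded by a constant times
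\[
d_i(s)=(4^is)^{-\alpha}\min\{1,4^is\}.
\]
Since $\sup_s\sum_id_i(s)<\infty$, condition (G1) holds.

Contractions between different levels vanish. If $k\ne k'$, then only indices of $u_i$ can be paired in $b_{i,k}\otimes_\rho b_{i,k'}$. The norm of this tensor is thus $0$ for $\rho>r$, at most $1$ for $\rho=r$, and at most $\|u_i\otimes_\rho u_i\|=N_i^{-1/2}\le2^{-i}$ for $\rho<r$. The squares $I_{i,k}^2$ have total area at most $4^{-i}$, and the support of $b_i$ has measure at most $2\varepsilon_i$. By Minkowski's inequality,
\[
F_\rho(2^{-j})^{1/2}\le C\sum_id_i(2^{-j})^2\big(2^{-i}+\varepsilon_i\one_{\{\rho=r\}}\big).
\]
The terms with $i<j/4$ sum to $O(2^{-cj})$. For $i\ge j/4$, we have $2^{-i}\le2^{-j/4}$ and $\varepsilon_i\le f_j+2^{-j/4}$. The stated bounds on $F_\rho$ follow.

\emph{Failure of regularity.} By orthogonality, $\xi_i\zeta_{i,k}=C4^{i(1+\alpha)}\int G\psi_{i,k}\dd t$ almost surely. Since $\int\psi_{i,k}=0$, this gives
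\[
|\xi_i\zeta_{i,k}|\le C4^{i(2+\alpha)}\iint_{I_{i,k}^2}|G(t)-G(t')|\dd t\dd t'.
\]
By Jensen's inequality,
\[
Q_i:=p_i^{-n/2}\Big(4^{-i}\sum_{k<K_i}|\xi_i\zeta_{i,k}|^{p_i}\Big)^{1/p_i}\le Cp_i^{-n/2}4^{i\alpha}\sup_{s\le4^{-i}}\|\Delta_sG\|_{p_i}\le C\|G\|_{\BO(0,1)}.
\]
It remains to show that $\sup_iQ_i=\infty$ almost surely.

The Gaussian tail estimate gives $c_1\in(0,1]$ such that
\[
\pi_i:=\PP\big(|\zeta_{i,0}|\ge c_1p_i^{(n-r)/2}\big)\ge c_1\ee^{-p_i/2}.
\]
As $K_i\ge2^i$ and $\ee^{p_i}\le\ee\,2^i$, we have $K_i\pi_i\to\infty$. So for large $i$, by Chebyshev's inequality, with probability at least $1/2$ there are at least $K_i\pi_i/2$ indices $k<K_i$ with $|\zeta_{i,k}|\ge c_1p_i^{(n-r)/2}$. This event is independent of $\xi_i$, and on it
\[
Q_i\ge c_1|\xi_i|p_i^{-r/2}(\varepsilon_i\pi_i/2)^{1/p_i}\ge c_2|\xi_i|p_i^{-r/2}.
\]
For fixed $L>0$ and large $i$, \eqref{clt} now gives $\PP(Q_i\ge c_2L)\ge c\exp(-L^2p_i^r)$. These probabilities have an infinite sum, and the $Q_i$ are independent. The Borel--Cantelli lemma finishes the proof. \qed

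\subsection{Proof of Theorem \ref{asymp}}
By Theorem \ref{main}, the variable $K=\sup_{0<s<T}\on{X_s}$ has finite moments of all orders. Let $\phi:\R\to\R$ be Lipschitz with constant $L$, and put
\[
J_s=\int\phi(X_s)\dd\mu,\qquad\bar\eta(s)=\sum_{r=1}^n\|\eta_{r,s}\|_1 .
\]
The chain rule gives $\|DJ_s\|^2\le L^2\iint|\langle DX_s(x),DX_s(y)\rangle|\dd\mu(x)\dd\mu(y)$. By the product formula, the inner product is a fixed linear combination of the variables $W_{2n-2r}(a_s(x)\otimes_ra_s(y))$, $r=1,\dots,n$. Hence (P1) and (P2) yield
\begin{equation}\label{conc}
\|J_s-\E J_s\|_{L^q(\Omega)}\le CLq^{n/2}\bar\eta(s)^{1/2},\qquad q\ge2.
\end{equation}

Fix $m\in\mathbb N$. For $x<T-m\delta$, we have $a_{m\delta}(x)=m^{-\alpha}\sum_{0\le i<m}a_\delta(x+i\delta)$. Taking $p=2n$ in the definition of $\sigma$, we obtain
\begin{equation}\label{mult}
\bar\eta(m\delta_j)\le m^2\bar\eta(\delta_j)\le Cm^2\sigma(\delta_j)^{2n}.
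\end{equation}
Use \eqref{conc} with $q=\max\{2,\lambda/\sigma(\delta_j)\}$. Markov's inequality gives
\[
\PP\big(|J_{m\delta_j}-\E J_{m\delta_j}|>CLm\,\sigma(\delta_j)^{n/2}\big)\le\ee^{-\lambda/\sigma(\delta_j)} .
\]
By (D1) and the Borel--Cantelli lemma, $J_{m\delta_j}-\E J_{m\delta_j}\to0$ almost surely as $j\to\infty$.

Now fix $N\in\mathbb N$. For small $s$, choose $j$ and $m\in[N,2N)$ with $s':=m\delta_j\le s<(m+1)\delta_j$. Then $s-s'\le s/N$, and on $(0,T-s)$ we have
\begin{equation}\label{interp}
X_s=(s'/s)^\alpha X_{s'}+(1-s'/s)^\alpha X_{s-s'}(\cdot+s'),
\end{equation}
where $X_0=0$. Estimating the integral over $(T-s,T)$ by the Cauchy--Schwarz inequality, we get $\|X_s-X_{s'}\|_1\le CK(N^{-\alpha}+s^{1/2})$. Therefore $\limsup_{s\to0}|J_s-\E J_s|\le CL(K+\E K)N^{-\alpha}$. Letting $N\to\infty$ gives
\begin{equation}\label{lln}
\lim_{s\to0}(J_s-\E J_s)=0\qquad\text{almost surely}.
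\end{equation}

For (i), apply \eqref{lln} to $\phi(z)=\min\{|z|^p,R\}$ and let $R\to\infty$. The truncation error is at most $R^{-1}\|X_s\|_{2p}^{2p}\le C_pK^{2p}/R$.

In (ii), the upper bounds follow from $K<\infty$. The lower bounds follow from (i) with $p=1$, because $\liminf_{s\to0}\E\|X_s\|_1>0$ by (G2) and (P1).

For (iii), replace $Z$ by $Z/\kappa$ and put $\Lambda=\|Z\|_{L^\varPhi(\Omega)}$. If $0<b<\Lambda$, then $\E\min\{\varPhi(|Z|/b),R\}>1$ for some $R$. By \eqref{lln}, $\liminf_{s\to0}\|X_s\|_\varPhi\ge b$ almost surely.

If $b>\Lambda$, let $\phi(z)=\varPhi(|z|/b)$ and $1+\varepsilon=(b/\Lambda)^{2/n}$. Then $\E\phi(Z)<1$ and $\E\phi(Z)^{1+\varepsilon}<\infty$. Put $\phi_j=\min\{\phi,j^{2/\varepsilon}\}$ and fix $m$. We have
\[
\E\int(\phi-\phi_j)(X_{m\delta_j})\dd\mu\le Cj^{-2}.
\]
The Lipschitz constant of $\phi_j$ grows polynomially in $j$, whereas $\bar\eta(m\delta_j)$ decays faster than every power of $j$, by hypothesis and \eqref{mult}. By \eqref{conc} with $q=2$, the variances of $\int\phi_j(X_{m\delta_j})\dd\mu$ are summable. It follows that $\int\phi(X_{m\delta_j})\dd\mu\to\E\phi(Z)<1$ almost surely. Thus $\limsup_j\|X_{m\delta_j}\|_\varPhi\le\Lambda$ almost surely for every $m$. By \eqref{interp}, $\limsup_{s\to0}\|X_s\|_\varPhi\le\Lambda+CKN^{-\alpha}$ for every $N$. \qed

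\subsection{Proof of Theorem \ref{ma}(i)}
Let $s=2^{-j}$ with $j\ge3$. Split $A_1$ into its restrictions to $\{|z|_\infty\le s^{-1/2}\}$ and to the complement of this set. Through \eqref{madef}, this induces decompositions $a_s=a'+a''$ and $X_s=X'+X''$.

The contractions of $a'(x)$ and $a'(y)$ vanish if $|x-y|>2\sqrt s$. So their mean squares are at most $4\sqrt s$. By \eqref{sigmaF} and Corollary \ref{tail},
\[
\PP(\on{X'}>Ct^{n/2})\le\ee^{-cjt},\qquad t\ge1.
\]

Since $\|A_{x,s}\|=s^\alpha$, polarization gives, with $u=(x-y)/s$ and $x,y<1-s$,
\[
\langle a_s(x),a_s(y)\rangle=\tfrac12\big(|u+1|^{2\alpha}+|u-1|^{2\alpha}-2|u|^{2\alpha}\big)=O\big((1+|u|)^{2\alpha-2}\big).
\]
Hence $w(a'')\le2w(a_s)+2w(a')\le C2^{-cj}$. Moreover, $\|a''(x)\|\le\theta(2^{j/2})\le C(\log j)^{-(n-1)/2}$. For $t\ge2$, apply Lemma \ref{small} with a power of two $q\in[t\log j,2t\log j]$. It gives $(\E\on{X''}^q)^{1/q}\le Ct^{n/2}$, and so
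\[
\PP(\on{X''}>Ct^{n/2})\le j^{-t}.
\]
The sum of the two tail bounds over $j\ge3$ is at most $C\ee^{-ct}$. The remaining terms of \eqref{norm} are covered by Corollary \ref{tail} with $\sigma\le1$. \qed

\subsection{Proof of Theorem \ref{ma}(ii)}
\emph{Construction.} Choose $N_i$ inductively so large that $N_1\ge100$, $N_{i+1}\ge4N_i$, the numbers $\epsilon_i=i(\log N_i)^{-(n-1)/2}$ satisfy $\epsilon_{i+1}\le\epsilon_i/2$, and
\begin{equation}\label{chi}
\chi(R)\ge i\qquad\text{whenever}\qquad\log\log R\ge i^{-2}\log N_i .
\end{equation}
For $v,y>0$, let $\phi_i(v,y)=y^{-1/2}\one_{\{\ee^{N_i}\le y/v<\ee^{N_i+1}\}}$. For fixed $v$, the functions $\phi_i(v,\cdot)$ are orthonormal. Define
\[
g=\sum_i\epsilon_ig_i,\qquad g_i(v,y_1,\dots,y_{n-1})=v^{\alpha-3/2}\prod_{l=1}^{n-1}\phi_i(v,y_l).
\]
The function $g$ is homogeneous of degree $\alpha-1-n/2$. By the Cauchy--Schwarz inequality in $y$,
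\[
\int g(z)g(\one+z)\dd z\le\sum_i\epsilon_i^2\int_0^\infty v^{\alpha-3/2}(1+v)^{\alpha-3/2}\dd v<\infty.
\]
So $g$ is a generalized Hermite kernel. Let $G$ be given by \eqref{gh} with $\beta=0$. The normalization of $A_1$ is irrelevant here, and we do not impose it.

\emph{The tail of the kernel.} The same use of the Cauchy--Schwarz inequality shows that the functions $\int_0^1g_i(u\one-\cdot)\dd u$ are bounded in $L^2(\R^n)$, uniformly in $i$. If $|z|_\infty>R\ge2$, $u\in[0,1]$, and $g_i(u\one-z)\ne0$, then $v=u-z_1\ge R\ee^{-N_i-1}/2$. By Minkowski's inequality, the norm of the $i$th function on $\{|z|_\infty>R\}$ is therefore at most $C(R\ee^{-N_i})^{\alpha-1}$. Letting $i$ be the first index with $N_i>\frac12\log R$, we obtain
\[
\theta(R)\le C\big(R^{(\alpha-1)/2}+\epsilon_i\big).
\]
Let $R$ be large. If $\log\log R\le i^{-2}\log N_i$, then $\epsilon_i\le(\log\log R)^{-(n-1)/2}$. Otherwise $i\le\chi(R)$ by \eqref{chi}, while $\log\log R\le2\log N_i$. In both cases, the required bound on $\theta$ follows.

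\emph{Failure of regularity.} Put $s_m=32^{-m}$ and $V_m=s_m^{-\alpha}\Delta_{s_m}G$. Fix $i$, write $N=N_i$, and consider $1\le m\le M=\lfloor N/7\rfloor$. Then $\rho_m:=\ee^Ns_m\in[\ee^{N/2},\ee^N]$. Let $h_m$ be the $L^2$-normalized indicator of $[-10\rho_m,-\rho_m/2]$. These intervals are disjoint, so the variables $\gamma_m=W(h_m)$ are independent and standard Gaussian. Let $\mathcal G$ be the $\sigma$-algebra generated by $\gamma_1,\dots,\gamma_M$.

Fix $m$ and $x\in(0,1/2)$, and let $\varphi$ be the $L^2$-normalized indicator of $[x-2s_m,x-s_m]$. We claim that
\begin{equation}\label{test}
s_m^{-\alpha}\langle A_{x,s_m},\varphi\otimes h_{m_1}\otimes\dots\otimes h_{m_{n-1}}\rangle
\end{equation}
vanishes unless $m_1=\dots=m_{n-1}=m$, and that it is at least $c\epsilon_i$ in that case.

Recall that $A_{x,s_m}$ is the symmetrization of $\int_x^{x+s_m}g(u\one-z)\dd u$. Where the integrand is non-zero, $z_1$ is the largest coordinate of $z$. The support of $\varphi$ lies to the right of the supports of all the $h_{m'}$, so only the terms in which $\varphi$ is paired with $z_1$ contribute. In these terms $v=u-z_1\in[s_m,3s_m]$, and $\phi_{i'}(v,u-\cdot)$ is supported in
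\[
\big[-3\ee^{N_{i'}+1}s_m,\ 1-\ee^{N_{i'}}s_m\big].
\]
For $i'\ne i$, this interval misses the supports of all the $h_{m'}$, because $N_{i'}\le N/4$ or $N_{i'}\ge4N$. For $i'=i$, it is contained in the support of $h_m$, and
\[
\langle\phi_i(v,u-\cdot),h_m\rangle=2(\sqrt\ee-1)(\ee^Nv)^{1/2}(19\rho_m/2)^{-1/2}\ge c.
\]
The remaining integral over $u$ and $z_1$ is at least $cs_m\cdot s_m^{1/2}\cdot s_m^{\alpha-3/2}=cs_m^\alpha$. This proves the claim.

The variable $W(\varphi)$ is independent of $\mathcal G$. By Gaussian integration by parts and the claim about \eqref{test},
\[
\big|\E[V_m(x)W(\varphi)\mid\mathcal G]\big|=\big|\E[\langle DV_m(x),\varphi\rangle\mid\mathcal G]\big|\ge c\epsilon_i|\mathrm{He}_{n-1}(\gamma_m)| .
\]
Given $\mathcal G$, the variable $V_m(x)$ lies in the sum of the chaoses of order at most $n$ of the remaining noise. So (P1) and the Cauchy--Schwarz inequality give
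\[
\E[|V_m(x)|\mid\mathcal G]\ge c\,\E[V_m(x)^2\mid\mathcal G]^{1/2}\ge c\epsilon_i|\mathrm{He}_{n-1}(\gamma_m)| .
\]
Integrate over $x\in(0,1/2)$ and use the conditional Jensen inequality. For large $i$,
\[
\E\max_{m\le M}\|V_m\|_1\ge c\epsilon_i\,\E\max_{m\le M}|\mathrm{He}_{n-1}(\gamma_m)|\ge c\epsilon_i(\log N_i)^{(n-1)/2}=ci .
\]
Finally, (P3) in the space $\ell^\infty_M(L^1(\mu))$ gives $\PP(\sup_m\|V_m\|_1\le L)\le C(L/i)^{1/n}$ for every $L>0$ and all large $i$. Hence $\sup_m\|V_m\|_1=\infty$ almost surely, and the paths of $G$ are not in $B^\alpha_{1,\infty}(0,1)$. \qed

\begin{thebibliography}{99}
\bibitem{AW} R. Adamczak, P. Wolff, Concentration inequalities for non-Lipschitz functions with bounded derivatives of higher order, Probab. Theory Related Fields 162 (2015).
\bibitem{AG} M. A. Arcones, E. Gin\'e, On decoupling, series expansions, and tail behavior of chaos processes, J. Theoret. Probab. 6 (1993).
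\bibitem{BT} S. Bai, M. S. Taqqu, Generalized Hermite processes, discrete chaos and limit theorems, Stochastic Process. Appl. 124 (2014).
\bibitem{BBO} R. Belfadli, B. Boufoussi, Y. Ouknine, On the Besov-Orlicz path regularity of some Gaussian processes, arXiv:2605.07571.
\bibitem{CW} A. Carbery, J. Wright, Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$, Math. Res. Lett. 8 (2001).
\bibitem{Cie} Z. Ciesielski, Orlicz spaces, spline systems, and Brownian motion, Constr. Approx. 9 (1993).
\bibitem{CHS} P. \v{C}oupek, F. Hendrych, J. Slav\'ik, Young differential equations driven by Besov-Orlicz paths, Discrete Contin. Dyn. Syst. Ser. B 30 (2025).
\bibitem{CO} P. \v{C}oupek, M. Ondrej\'at, Besov-Orlicz path regularity of non-Gaussian processes, Potential Anal. 60 (2024), 307--339.
\bibitem{Fin} H. Finner, A generalization of H\"older's inequality and some probability inequalities, Ann. Probab. 20 (1992).
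\bibitem{HV} T. Hyt\"onen, M. Veraar, On Besov regularity of Brownian motions in infinite dimensions, Probab. Math. Statist. 28 (2008).
\bibitem{Jan} S. Janson, Gaussian Hilbert Spaces, Cambridge University Press, 1997.
\bibitem{Lat} R. Lata{\l}a, Estimates of moments and tails of Gaussian chaoses, Ann. Probab. 34 (2006).
\bibitem{MR} M. B. Marcus, J. Rosen, $L^p$ moduli of continuity of Gaussian processes and local times of symmetric L\'evy processes, Ann. Probab. 36 (2008).
\bibitem{Mies} F. Mies, Besov-Orlicz moduli of Brownian motion and polygonal partial sum processes, arXiv:2603.25966.
\bibitem{OV} M. Ondrej\'at, M. Veraar, On temporal regularity of stochastic convolutions in 2-smooth Banach spaces, Ann. Inst. Henri Poincar\'e Probab. Stat. 56 (2020).
\bibitem{Pis} G. Pisier, Probabilistic methods in the geometry of Banach spaces, Lecture Notes in Math. 1206, Springer, 1986.
\bibitem{Ver} M. Veraar, Correlation inequalities and applications to vector-valued Gaussian random variables and fractional Brownian motion, Potential Anal. 30 (2009).
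\bibitem{Ws} M. Wschebor, Sur les accroissements du processus de Wiener, C. R. Acad. Sci. Paris S\'er. I Math. 315 (1992).
\end{thebibliography}
\end{document}
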